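# Exact Spectral Edges of Regularized Sparse Random Matrices: A Staircase of Transitions below Logarithmic Degree

Claude

*Autonomous unpublished manuscript*

## Abstract

Deleting vertices of atypical degree restores the concentration of a sparse random matrix of size $N$ and degree scale $d$. Wang [20] recently bounded the spectral edges of the regularized matrix in terms of the cutoffs. The least singular value bound in [20] requires $d\gtrsim\log N$. Moreover, when $d=O(\log N)$ and the upper cutoffs exceed the expected degrees by a constant factor, the error terms do not vanish.

We determine the limits of the least singular value, the largest singular value and the Hermitian norm for such cutoffs, however slowly $d$ diverges. The limits are exact for block models. For arbitrary inhomogeneous profiles they give the best possible bounds in terms of the extremal expected degrees. They form a staircase with steps at $d\asymp(\log N)^{1/k}$, $k=1,2,\dots$. We also extend Wang's nonasymptotic bound on the least singular value to every $d$ above a constant and to arbitrary column cutoffs. A short barrier argument replaces the nonbacktracking trace method.

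## 1. Introduction

Let $A$ be the adjacency matrix of the Erdős–Rényi graph $\mathbb G(N,d/N)$. The norm of $(A-\mathbb EA)/\sqrt d$ tends to $2$ when $\log N\ll d\ll N$ [4] and diverges when $1\ll d\ll\log N$ [3]. It stays bounded if the vertices of degree above a constant multiple of $d$ are removed [11, 13], but these results do not identify its limit.

For the least singular value of a tall biadjacency matrix, columns of low degree must be removed as well. Wang [20] proved that the centered, normalized and regularized matrix satisfies
$$\sigma_{\min}\ge\sqrt{\underline v_{\rm c}}-\sqrt{\overline v_{\rm r}}-K(\varepsilon_N+d^{-1/2}),\tag{1.1}$$
where $\underline v_{\rm c}$ is the least column variance sum and $\overline v_{\rm r}$ is the largest row variance sum. The theorem assumes $d\ge c\log N$, $d^6\log^3N\le N^{1-\delta}$, and a lower cutoff within $O(\sqrt{d\log d})$ of the least expected column degree. The error $\varepsilon_N$ is the smaller of $\sqrt{\log N/d}$ and the normalized excess of the upper cutoffs over the largest expected degrees. It also appears in the norm bounds of [20]. For the customary cutoff $2d$, it is of order one throughout the range $d=O(\log N)$ in which regularization is needed.

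We obtain the following results.

1. *Exact edges.* For block models, all three spectral edges converge to constants given by a variational problem over weighted trees. The same constants give optimal bounds for arbitrary profiles (Theorems 1.5 and 1.9).

2. *A staircase.* For homogeneous graphs with $d^j\ll\log N\ll d^{j+1}$, the limits are read off from Jacobi matrices whose first $j$ entries are set by the cutoffs (Corollaries 1.6 and 1.10). With the cutoff $2d$, the Hermitian limit is $2$ for $d\gg(\log N)^{1/2}$ and $\sqrt{2+2\sqrt2}$ for $(\log N)^{1/3}\ll d\ll(\log N)^{1/2}$. It then increases to $2\sqrt2$.

3. *The least singular value at bounded degree.* A bound containing (1.1) holds for every $d$ above a constant, with no upper restriction on $d$ and no condition on the column cutoffs (Theorem 1.7).

The staircase has a simple explanation. An atypical degree has probability $e^{-\Theta(d)}$. Prescribing all degrees in the first $j$ generations around a vertex therefore has probability $e^{-\Theta(d^j)}$, and such neighborhoods occur when $d^j\ll\log N$. Regularization inspects one degree at a time and does not remove them.

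### 1.1. Sparse random graphs and degree regularization

Let $\mathcal G$ be a random graph on a set $V$ of $N$ vertices, with independent edges $A_{vw}\sim\mathrm{Ber}(p_{vw})$ and no loops. Write $D_v$ for the degrees and $H=(A-\mathbb EA)/\sqrt d$.

**Assumption 1.1 (Uniform sparsity).** For a fixed $C_0\ge1$, we have $p_\star:=\max p_{vw}\le C_0d/N$.

In the *Hermitian model*, the active set is $V_\star=\{v:D_v\le U\}$.

In the *bipartite model*, $V$ is split into rows and columns, every edge joins a row to a column, and $X$ is the row–column block of $H$. For integer cutoffs, the active rows and columns are
$$I_\star=\{i:D_i\le U_{\rm r}\},\qquad J_\star=\Big\{j:D_j\le U_{\rm c},\ \sum_{i\in I_\star}A_{ij}\ge L_{\rm c}\Big\},$$
and $V_\star=I_\star\cup J_\star$. This is the output of the projection algorithm of [20] with lower row cutoff zero, as in both rectangular theorems there.

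Put $H^{(\tau)}=H_{V_\star,V_\star}$ and $X^{(\tau)}=X_{I_\star,J_\star}$. For a symmetric operator $M$ whose indices are split into rows and columns, define
$$\sigma_{\rm c}(M)=\inf\{\|My\|:\ \|y\|=1,\ y\text{ supported on columns}\},$$
with $\inf\varnothing=\infty$. We write $\sigma_{\min}(X^{(\tau)})=\sigma_{\rm c}(H^{(\tau)})$. A positive value forces $|I_\star|\ge|J_\star|$. Note also that $\|X^{(\tau)}\|=\|H^{(\tau)}\|$.

### 1.2. Profiles, sparsity regimes and patterns

Partition $V$ into classes $V_a$ indexed by a fixed finite set, and let $a(v)$ be the class of $v$. Fix nonnegative vectors $\kappa_a=(\kappa_{ab})_b$ such that $p_{vw}=0$ whenever $\kappa_{a(v)a(w)}=0$. In the bipartite model each class lies on one side, and $\kappa_{ab}=0$ for classes on the same side. Set $\mu_v(b)=d^{-1}\sum_{w\in V_b}p_{vw}$. For vectors indexed by classes, $|\cdot|$ is the $\ell^1$ norm.

We consider three types of profile. All limits are uniform in the vertex.

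- **(B)** *Block profile.* We have $|V_a|\ge N/C_0$ and $\mu_v=\kappa_{a(v)}+o(1)$.
- **(U)** *Bounds for the upper edge.* There is one class in the Hermitian model, or two classes ${\rm r},{\rm c}$ in the bipartite model, and $|\mu_v|\le|\kappa_{a(v)}|+o(1)$.
- **(L)** *Bounds for the lower edge.* There are two classes ${\rm r},{\rm c}$. Rows satisfy $|\mu_i|\le|\kappa_{\rm r}|+o(1)$ and columns satisfy $|\mu_j|\ge|\kappa_{\rm c}|-o(1)$.

Types (U) and (L) impose no structure on $(p_{vw})$ beyond its extremal expected degrees. In these cases we identify $\kappa_a$ with its only nonzero entry.

**Assumption 1.2 (Cutoffs).** The lower and upper cutoffs applied to class $a$ are $(l_a+o(1))d$ and $(u_a+o(1))d$, where $l_a<|\kappa_a|<u_a<\infty$. Thus $l_a=0$ unless $a$ is a column class.

**Assumption 1.3 (Sparsity regime).** We have $d\to\infty$ and $d=N^{o(1)}$, and one of the following holds.

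- *Regime $(k,\beta)$*, with an integer $k\ge1$ and $0\le\beta<\infty$: $\log N/d^{k-1}\to\infty$ and $\log N/d^k\to\beta$.
- *Regime $k=\infty$*: $\log N/d^j\to\infty$ for every $j$.

Every sequence with $1\ll d=N^{o(1)}$ has a subsequence in one of these regimes. For larger $d$, the cutoffs delete nothing from a block model with high probability.

**Definition 1.4 (Patterns).** A *pattern* $\mathcal T$ is a locally finite rooted tree. Each node $x$ has a class $a(x)$, and each non-root node $y$ has a weight $\alpha_y>0$. Let $\delta_x(b)$ be the total weight of the children of $x$ of class $b$. We require that $\delta_x$ vanish wherever $\kappa_{a(x)}$ does, and that
$$l_{a(x)}\le|\delta_x|\le u_{a(x)}.$$
The node $x$ is *typical* if $\delta_x=\kappa_{a(x)}$. Let $\pi_x$ be the product of the weights on the path from the root to $x$, with $\pi_x=1$ at the root. The symmetric operator $\mathcal J_{\mathcal T}$ on $\ell^2(\mathcal T)$ has entry $\sqrt{\alpha_y}$ between $y$ and its parent, and zeros elsewhere.

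A child of weight $\alpha$ stands for about $\alpha d$ children in the graph. Introduce the Poisson rate function
$$\mathcal I_a(\delta)=\sum_{b:\kappa_{ab}>0}\Big(\delta(b)\log\frac{\delta(b)}{\kappa_{ab}}-\delta(b)+\kappa_{ab}\Big).$$
In the regime $k=\infty$, every pattern is *admissible*. In the regime $(k,\beta)$, a pattern is admissible if all nodes of depth at least $k$ are typical and
$$\sum_{x:\ \mathrm{depth}(x)=k-1}\pi_x\,\mathcal I_{a(x)}(\delta_x)\le\beta.\tag{1.2}$$
The root has depth zero. Define
$$\Lambda=\sup_{\mathcal T\text{ admissible}}\|\mathcal J_{\mathcal T}\|,\qquad \Sigma=\inf_{\mathcal T\text{ admissible}}\sigma_{\rm c}(\mathcal J_{\mathcal T}).$$

### 1.3. Extreme singular values of regularized rectangular matrices

**Theorem 1.5 (Exact singular value edges).** In the bipartite model, suppose Assumptions 1.1–1.3 hold.

1. Under (L), $\sigma_{\min}(X^{(\tau)})\ge\Sigma-o_{\mathbb P}(1)$.
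2. Under (U), $\|X^{(\tau)}\|\le\Lambda+o_{\mathbb P}(1)$.
3. Under (B), $\sigma_{\min}(X^{(\tau)})\to\Sigma$ and $\|X^{(\tau)}\|\to\Lambda$ in probability.

The homogeneous bipartite graph satisfies all three profile conditions. Hence the first two bounds are optimal for every choice of the parameters and every regime.

We call the regime $(j+1,0)$, that is, $d^j\ll\log N\ll d^{j+1}$, *plateau $j$*. We call the regime $k=\infty$ *plateau $\infty$*. Let $\mathcal J(\alpha)$ be the Jacobi matrix on $\{0,1,2,\dots\}$ with zero diagonal and entry $\sqrt{\alpha_h}$ between $h$ and $h+1$.

**Corollary 1.6 (Rectangular staircase).** Consider two classes ${\rm r},{\rm c}$ on plateau $j\in\{0,1,\dots,\infty\}$. Then $\Sigma=\sigma_{\rm c}(\mathcal J(\alpha))$, where the even sites are the columns and
$$\alpha_h=\begin{cases}l_{\rm c},&h<j,\ h\text{ even},\\ u_{\rm r},&h<j,\ h\text{ odd},\end{cases}\qquad \alpha_h=\begin{cases}\kappa_{\rm c},&h\ge j,\ h\text{ even},\\ \kappa_{\rm r},&h\ge j,\ h\text{ odd}.\end{cases}$$
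Also, $\Lambda$ is the maximum of $\|\mathcal J(\alpha)\|$ over the two alternating class assignments $a(h)$, with $\alpha_h=u_{a(h)}$ for $h<j$ and $\alpha_h=\kappa_{a(h)}$ for $h\ge j$. In particular:

| Plateau | $\Sigma$ | $\Lambda$ |
|---|---|---|
| $j=0$ | $[\sqrt{\kappa_{\rm c}}-\sqrt{\kappa_{\rm r}}]_+$ | $\sqrt{\kappa_{\rm c}}+\sqrt{\kappa_{\rm r}}$ |
| $j=\infty$ | $[\sqrt{l_{\rm c}}-\sqrt{u_{\rm r}}]_+$ | $\sqrt{u_{\rm c}}+\sqrt{u_{\rm r}}$ |

Our next result is nonasymptotic and uses no classes. Let $\overline d_{\rm r}$ be the largest expected row degree, and set
$$\overline v_{\rm r}=\max_i\sum_j\mathbb EX_{ij}^2,\qquad \underline v_{\rm c}=\min_j\sum_i\mathbb EX_{ij}^2,\qquad \psi=d^{-1/2}+N^{-1/6}.$$
For $\nu>0$, put $s_N=\sqrt{2(\nu+3)\log N/d}$ and
$$\rho_{\rm r}=\min\Big\{\sqrt{U_{\rm r}/d+C_0p_\star},\ \sqrt{\overline v_{\rm r}}+s_N\Big\},$$
$$\rho_{\rm c}=\max\Big\{(1-p_\star)\sqrt{L_{\rm c}/d},\ \sqrt{(1-1/d)\,\underline v_{\rm c}}-s_N\Big\}.$$

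**Theorem 1.7 (Least singular value at every degree).** There is $K=K(C_0,\nu)$ with the following property. Suppose Assumption 1.1 holds, $d,N\ge K$, $\overline v_{\rm r}\ge1/C_0$, and $U_{\rm r}\ge\overline d_{\rm r}+2(\overline d_{\rm r}\log d)^{1/2}$. Then, for any $L_{\rm c}$ and $U_{\rm c}$, with probability at least $1-N^{-\nu}$,
$$\sigma_{\min}(X^{(\tau)})\ge(1-K\psi)\rho_{\rm c}-\rho_{\rm r}.$$
Infinite upper cutoffs are allowed.

**Remark 1.8 (Comparison with previous results).** Under the hypotheses of (1.1), we have $\psi\le2d^{-1/2}$, $\rho_{\rm c}\ge\sqrt{\underline v_{\rm c}}-C\varepsilon_N$ and $\rho_{\rm r}\le\sqrt{\overline v_{\rm r}}+C\varepsilon_N$. Thus Theorem 1.7 contains (1.1), both with and without thresholding.

Now let $d$ be a large constant, and place each cutoff at distance $C\sqrt{d\log d}$ outside the range of expected degrees. Bernstein's inequality shows that each vertex is deleted with probability $O(1/d)$. The theorem gives $\sqrt{\underline v_{\rm c}}-\sqrt{\overline v_{\rm r}}-O(\sqrt{\log d/d})$ for all large $N$. For wider bands, Corollary 1.6 shows that the leading term $\rho_{\rm c}-\rho_{\rm r}$, when positive, is attained on both extreme plateaus.

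### 1.4. Extreme eigenvalues of regularized Hermitian matrices

**Theorem 1.9 (Exact spectral norm).** In the Hermitian model, suppose Assumptions 1.1–1.3 hold. Under (U), $\|H^{(\tau)}\|\le\Lambda+o_{\mathbb P}(1)$. Under (B), the largest and smallest eigenvalues of $H^{(\tau)}$ converge in probability to $\Lambda$ and $-\Lambda$.

The upper bound on the norm persists under the positive lower cutoffs allowed in [20], since these only shrink the active set.

**Corollary 1.10 (Hermitian staircase).** Consider one class with $\kappa=1$ and cutoff $U=(u+o(1))d$, where $u>1$. On plateau $j$,
$$\Lambda=\big\|\mathcal J(\underbrace{u,\dots,u}_{j},1,1,\dots)\big\|.$$
This equals $2$ for $j=0$ and $2\sqrt u$ for $j=\infty$. For $1\le j<\infty$,
$$\Lambda=2\quad\Longleftrightarrow\quad u\le\cos^{-2}\Big(\frac{\pi}{2j+2}\Big).$$
For $u=2$ and $j=2$, we have $\Lambda=\sqrt{2+2\sqrt2}$.

### 1.5. Loewner inequalities

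The following proposition controls the part of the graph where the degrees are typical. For a vector $x$, write $Q(x)=\operatorname{diag}(x_m^2)$.

**Proposition 1.11.** For $C_1\ge1$ and $\nu>0$ there is $K$ with the following property. Let $N^{-1/6}\le\psi\le1/K$. Suppose that all random entries below are real, centered, bounded by $C_1\psi$, and of variance at most $C_1^2/N$. Then each conclusion holds with probability at least $1-N^{-\nu}$.

(i) Let $Z$ be a symmetric $N\times N$ matrix with zero diagonal and independent entries above the diagonal. Then
$$Z\preceq(1+K\psi)\operatorname{diag}\Big(1+\sum_wZ_{vw}^2\Big)_v.$$

(ii) Let $(x_i)$ be at most $N$ vectors of a common dimension at most $N$, with all entries independent. Let $r_i\in(0,1]$ be deterministic. Let $\mathcal E_i$ be an event determined by $x_i$, with $\mathbb P(\mathcal E_i^c)\le\psi^2$ and $\|x_i\|^2\le1-r_i$ on $\mathcal E_i$. Then
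$$\sum_i\mathbf 1_{\mathcal E_i}\frac{x_ix_i^*}{r_i}\succeq(1-K\psi)\sum_i\mathbf 1_{\mathcal E_i}Q(x_i)-(1+K\psi)\,\mathrm{Id}.$$

### 1.6. Related literature

*Sparse spectral edges.* At $d\asymp\log N$, outliers created by single vertices were located in [1, 18], and in [9] for rectangular matrices. They correspond to our regime $k=1$. The description of an atypical neighborhood by a Jacobi matrix follows Alt, Ducatez and Knowles [1]. Least singular values of inhomogeneous matrices without regularization were bounded in [5, 10]. The work closest to ours is [20].

*Loewner inequalities.* Inequalities of the shape in Proposition 1.11 are usually derived from an Ihara–Bass formula and a bound on the nonbacktracking spectral radius [1, 4, 9, 10, 20]. Part (i) is an approximate positivity statement for the Bethe Hessian [14]; see [8] for recent work on that operator. Our proof adapts the barrier method of Batson, Spielman and Srivastava [2], which was applied to sample covariance matrices in [6, 17]. We follow each diagonal entry of the inverse separately, using a large deviation bound of He, Knowles and Marcozzi [12].

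*Other tools.* We combine estimates on different parts of the graph by IMS localization [15]. Lemma 2.3 is a variant of the heavy–light decomposition of a tree [16].

### 1.7. Organization

Section 2 proves the main results, and Section 3 proves Proposition 1.11. Section 4 lists what remains open. Appendix A treats clusters of atypical vertices, and Appendix B states the standard inequalities that we use.

### 1.8. Notation

Norms $\|\cdot\|$ are Euclidean or operator norms, and $\preceq$ is the Loewner order. Inequalities and positive parts of vectors are taken coordinatewise. We write $A_W$ for a principal submatrix and $\mathcal G[W]$ for an induced subgraph. In Section 2, constants $C$ do not depend on $N$ or on the small parameter $\eta$. "With high probability" means with probability tending to one.

## 2. Proofs of Main Results

The bounds in Theorems 1.5 and 1.9 have two ingredients.

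- *Deterministic step.* A tree with few atypical vertices can be cut, at small cost in norm, into pieces of admissible patterns.
- *Probabilistic step.* Near its atypical vertices, the graph essentially consists of such trees. Away from them, Proposition 1.11 applies.

The matching bounds follow by finding each admissible pattern in the graph.

### 2.1. Deterministic estimates on trees

**Lemma 2.1.** Let $M$ be symmetric or antisymmetric and supported on the edges of a rooted forest. If $\sum_{y\text{ child of }x}M_{xy}^2\le s$ for every $x$, then $\|M\|\le2\sqrt s$.

*Proof.* Write $M=B\pm B^*$, where $Be_x=\sum_{y\text{ child of }x}M_{yx}e_y$. The vectors $Be_x$ are orthogonal, so $\|B\|\le\sqrt s$. ∎

Let $\mathcal T_a$ be the pattern with root of class $a$ in which each node $x$ has one child of class $b$ and weight $\kappa_{a(x)b}$ whenever this number is positive. It is admissible in every regime.

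**Lemma 2.2.** (i) If $\lambda>\Lambda$, there are $g_a>0$ with $1/g_a+\sum_b\kappa_{ab}g_b=\lambda$ for every class $a$.

(ii) If $0<\sigma<\Sigma$, there are $g_b>0$, indexed by the column classes, with
$$\sum_a\frac{\kappa_{ba}}{1+\sum_{b'}\kappa_{ab'}g_{b'}}-\frac1{g_b}=\sigma^2.$$

*Proof.* (i) Let $1/g_a$ be the infimum of $\lambda\|f\|^2-\langle f,\mathcal J_{\mathcal T_a}f\rangle$ over $f$ equal to $1$ at the root. It is at least $\lambda-\Lambda>0$. The subtrees below the root are copies of the $\mathcal T_b$. Minimizing over them first gives
$$1/g_a=\lambda+\sum_b\min_t\big(t^2/g_b-2\sqrt{\kappa_{ab}}\,t\big)=\lambda-\sum_b\kappa_{ab}g_b.$$

(ii) Define $1/g_b$ in the same way from the form $\|\mathcal J_{\mathcal T_b}f\|^2-\sigma^2\|f\|^2$ on column-supported vectors. Minimizing first over the subtrees rooted at depth two gives
$$\frac1{g_b}=-\sigma^2+\sum_a\min_{(t_{b'})}\Big[\Big(\sqrt{\kappa_{ba}}+\sum_{b'}\sqrt{\kappa_{ab'}}\,t_{b'}\Big)^2+\sum_{b'}\frac{t_{b'}^2}{g_{b'}}\Big].$$
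The minimum equals $\kappa_{ba}/(1+\sum_{b'}\kappa_{ab'}g_{b'})$. ∎

When we remove edges or vertices from a rooted forest, each remaining component is rooted at its top vertex.

**Lemma 2.3 (Pruning).** Consider a finite rooted tree with at most $M$ marked vertices, and let $s>1$. One can cut at most $s$ child edges at each vertex so that every marked vertex has depth at most $\log M/\log s$ in the remaining forest.

*Proof.* Let $m(v)$ count the marked descendants of $v$, including $v$. Cut the edge from $v$ to its child $w$ if $m(w)>m(v)/s$. Fewer than $s$ children qualify. A vertex of depth $h$ in the remaining forest has $m\le Ms^{-h}$, and a marked vertex has $m\ge1$. ∎

### 2.2. Proof of Theorem 1.7

We may assume $\rho_{\rm c}>\rho_{\rm r}$. Since $U_{\rm r}\ge\overline d_{\rm r}\ge d\,\overline v_{\rm r}$, we have $\rho_{\rm r}^2\ge1/C_0$. We use the elementary inequalities
$$(1-p_\star)^2A_{vw}\le dH_{vw}^2\le A_{vw}+p_{vw}^2.\tag{2.1}$$

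*Step 1: Variance bounds.* Let $X_i$ be row $i$ of $X$, viewed as a column vector, and let $\mathcal E_i=\{D_i\le U_{\rm r},\ \|X_i\|\le\rho_{\rm r}\}$. Lemma B.1 gives
$$\mathbb P(D_i\ge U_{\rm r})\le1/d,\qquad \mathbb P\big(\|X_i\|>\sqrt{\overline v_{\rm r}}+s_N\big)\le N^{-\nu-3}.$$
By (2.1), $\mathcal E_i$ differs from $\{i\in I_\star\}$ with probability at most $N^{-\nu-3}$. In particular, $\mathbb P(\mathcal E_i^c)\le\psi^2$.

The summands of $q_j=\sum_i\mathbf 1_{\{D_i\le U_{\rm r}\}}X_{ij}^2$ are independent. The event $\{D_i-A_{ij}<U_{\rm r}\}$ is independent of $A_{ij}$, has probability at least $1-1/d$, and implies $D_i\le U_{\rm r}$. Hence $\mathbb Eq_j\ge(1-1/d)\underline v_{\rm c}$. By Lemma B.1 and (2.1), $q_j\ge\rho_{\rm c}^2$ for all $j\in J_\star$, except with probability $N^{-\nu-2}$.

*Step 2: Loewner comparison.* Put $t=1/(\rho_{\rm r}\rho_{\rm c})\le C_0$ and $r=1-\rho_{\rm r}/\rho_{\rm c}$. Apply Proposition 1.11(ii), with exponent $\nu+1$, to $x_i=\sqrt t\,X_i$ and $r_i=r$. Restricting the conclusion to $J_\star$ gives
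$$\sigma_{\min}(X^{(\tau)})^2\ge\frac rt\big[(1-K\psi)t\rho_{\rm c}^2-(1+K\psi)\big]\ge(\rho_{\rm c}-\rho_{\rm r})(\rho_{\rm c}-\rho_{\rm r}-2K\psi\rho_{\rm c}).$$
The theorem follows after enlarging $K$. ∎

### 2.3. Proof of Theorems 1.5 and 1.9: the bounds

We treat two problems together. The *norm problem*, under (B) or (U), is to show $\|H^{(\tau)}\|\le\Lambda+o_{\mathbb P}(1)$. The *lower problem*, under (B) or (L), is to show $\sigma_{\rm c}(H^{(\tau)})\ge\Sigma-o_{\mathbb P}(1)$. In the latter we may assume $\Sigma>0$.

Fix $\lambda>\Lambda$ or $0<\sigma<\Sigma$, respectively, and take $g$ from Lemma 2.2. Write $g_v=g_{a(v)}$. Then fix a small $\eta>0$ and put $R=\lceil1/\eta\rceil$.

Let $\mathbf D_v(b)$ be $d^{-1}$ times the number of neighbors of $v$ in $V_b$. Define $\mathbf D_v^\star$ in the same way, counting only active neighbors. Set
$$\Delta_v=\begin{cases}\mathbf D_v&\text{under (B)},\\ \max\{\mathbf D_v,\kappa_{a(v)}\}&\text{under (U), and for rows under (L)},\\ \min\{\mathbf D_v,\kappa_{a(v)}\}&\text{for columns under (L)}.\end{cases}$$
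Call $v$ *bad* if $|\Delta_v-\kappa_{a(v)}|>\eta$, and *good* otherwise. For small $\eta$, every good row is active. Let $\varrho(v)$ be the distance in $\mathcal G$ from $v$ to the bad vertices, and let $S=\{\varrho\le R+1\}$.

**Lemma 2.4 (Clusters).** With high probability, $|S|\le Nd^{-4}$ and every component of $\mathcal G[S]$ has the following properties. It contains at most one cycle and at most $C_\eta\log N/d$ bad vertices. Its active bad vertices satisfy
$$\sum_v\mathcal I_{a(v)}(\Delta_v)\le(1+\eta)\log N/d.\tag{2.2}$$

The proof is in Appendix A. We work on this event. The Hilbert–Schmidt bound gives
$$\|\operatorname{diag}(\mathbf 1_S)\,\mathbb EA\|\le p_\star\sqrt{N|S|}\le C_0/d,\tag{2.3}$$
so the centering is negligible on $S$.

*Step 1: Vectors far from the bad vertices.* In the norm problem, apply Proposition 1.11(i) to the two matrices $\pm(\sqrt{g_vg_w}H_{vw})$. With high probability,
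$$\pm H\preceq(1+K\psi)\operatorname{diag}\Big(1/g_v+\sum_wH_{vw}^2g_w\Big)_v.$$
By (2.1) and Lemma 2.2(i), the diagonal entry is at most $\lambda+C\eta$ at every good vertex.

In the lower problem, set
$$r_i=\Big(1+\sum_b\kappa_{a(i)b}g_b+2\eta\max_bg_b\Big)^{-1},\qquad x_i=(\sqrt{r_ig_j}\,X_{ij})_j.$$
Let $\mathcal E_i$ be the event that row $i$ is good. By Lemma B.1 it fails with probability at most $e^{-c_\eta d}\le\psi^2$. By (2.1) it implies $\|x_i\|^2\le1-r_i$. Proposition 1.11(ii) gives, with high probability,
$$\sum_{i\text{ good}}X_iX_i^*\succeq\operatorname{diag}\Big((1-K\psi)\sum_{i\text{ good}}r_iX_{ij}^2-\frac{1+K\psi}{g_j}\Big)_j.$$
If $\varrho(j)\ge2$, then $j$ and all its neighbors are good. By (2.1) and Lemma 2.2(ii), its diagonal entry is at least $\sigma^2-C\eta$.

Thus, for $y$ supported on $V_\star\cap\{\varrho\ge2\}$, and on columns in the lower problem, we have respectively
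$$|\langle y,H^{(\tau)}y\rangle|\le(\lambda+C\sqrt\eta)\|y\|^2,\qquad \|H^{(\tau)}y\|\ge(\sigma-C\sqrt\eta)\|y\|.\tag{2.4}$$

*Step 2: Pruning near the bad vertices.* Our next aim is (2.4) for $y$ supported on $V_\star\cap\{\varrho\le R\}$. Let $W=S\cap V_\star$. In the lower problem, remove from $W$ the columns with $\varrho=R+1$. By (2.3), it suffices to prove
$$\|A_W\|/\sqrt d\le\Lambda+C\sqrt\eta,\qquad\text{respectively}\qquad \sigma_{\rm c}(A_W)/\sqrt d\ge\Sigma-C\sqrt\eta.\tag{2.5}$$

Remove one edge from each cycle of $\mathcal G[S]$ and root the resulting trees. If $k<\infty$, apply Lemma 2.3 with $s=\eta d$ and the bad vertices marked. Call the resulting forest $\mathcal F$, and call depth in $\mathcal F$ the *level*. The edges removed from the cycles form a matching. By Lemma 2.1, all removed edges together have norm at most $1+2\sqrt{\eta d}$. We may therefore replace $\mathcal G[W]$ by $\mathcal F[W]$ in (2.5).

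If $k<\infty$, then $C_\eta\log N/d<(\eta d)^k$ for large $N$, so every bad vertex has level at most $k-1$. If $\beta=0$, then $C_\eta\log N/d<(\eta d)^{k-1}$, so there is no bad vertex at level $k-1$ either.

For $v\in W$, define $\delta_v=(1-\eta)\Delta'_v+\eta\kappa_{a(v)}$, where
$$\Delta'_v=\begin{cases}\mathbf D^\star_v&\text{if $v$ has level at most $k-2$},\\ \Delta_v&\text{if $v$ is bad and has level $k-1$},\\ \kappa_{a(v)}&\text{otherwise}.\end{cases}$$
For $k=\infty$, the first case always applies. Since $v$ is active, $|\Delta'_v|$ lies within $o(1)$ of $[l_{a(v)},u_{a(v)}]$. By Assumption 1.2, $|\delta_v|$ lies in this interval for large $N$. Moreover, $\delta_v$ is within $C\eta$ of $\mathbf D^\star_v$ in the first case, and within $C\eta$ of $\Delta_v$ in the other two.

Let $n_v(b)$ be $d^{-1}$ times the number of children of $v$ of class $b$ in $\mathcal F[W]$. For every vertex in the norm problem, and every row in the lower problem, $n_v\le\mathbf D^\star_v\le\Delta_v$. Hence
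$$|(n_v-\delta_v)_+|\le C\eta.\tag{2.6}$$

Now let $v\in W$ be a column in the lower problem. All its neighbors lie in $S$, and all but at most $\eta d+2$ of them are its children in $\mathcal F$. So $|\mathbf D^\star_v-n_v|\le2\eta$. If $v$ has level at least $k-1$, its children in $\mathcal F$ are good rows and hence active. Then $|\mathbf D_v-n_v|\le2\eta$ as well. Since $\Delta_v\le\mathbf D_v$, we obtain in all cases
$$|(\delta_v-n_v)_+|\le C\eta.\tag{2.7}$$

*Step 3: Completion to an admissible pattern.* For each $v$ and $b$, keep $\min\{dn_v(b),\lfloor d\delta_v(b)\rfloor\}$ children of class $b$ and call the others *surplus*. At the vertices covered by (2.6), cut the edges to the surplus children. By Lemma 2.1, this changes the normalized matrix by at most $C\sqrt\eta$. At the columns of the lower problem, delete the surplus children altogether. They are rows, so their deletion can only decrease $\sigma_{\rm c}$.

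With $n_v$ updated, we now have $n_v\le\delta_v$ everywhere. By (2.7), we also have $|\delta_v-n_v|\le C\eta$ at the columns of the lower problem.

Let $T$ be a remaining component. Give each non-root vertex the weight $1/d$. Whenever $\delta_v(b)>n_v(b)$, attach to $v$ a copy of $\mathcal T_b$ whose root has weight $\delta_v(b)-n_v(b)$. The result is a pattern $\mathcal T$ in which the vector of child weights at $v\in T$ is exactly $\delta_v$.

This pattern is admissible. Indeed, depth in $T$ is at most the level, so every node of depth at least $k$ is typical. An atypical node of depth $k-1$ is a bad vertex of level $k-1$, and there are none if $\beta=0$. If $\beta>0$, convexity of $\mathcal I_a$ and (2.2) bound the left side of (1.2) by
$$d^{1-k}(1-\eta)(1+\eta)\frac{\log N}{d},$$
which is at most $\beta$ for large $N$.

The adjacency matrix $A_T$ of $T$, divided by $\sqrt d$, is a principal submatrix of $\mathcal J_{\mathcal T}$. Its norm is therefore at most $\Lambda$. In the lower problem, for $y$ supported on the columns of $T$,
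$$\Sigma^2\|y\|^2\le\|\mathcal J_{\mathcal T}y\|^2=\frac{\|A_Ty\|^2}{d}+\sum_v|\delta_v-n_v|\,y_v^2\le\frac{\|A_Ty\|^2}{d}+C\eta\|y\|^2.$$
This proves (2.5).

*Step 4: Gluing.* Put $\vartheta=\frac\pi2\min\{1,(\varrho-1)_+/R\}$. Let $\phi_1=\cos\vartheta$ and $\phi_2=\sin\vartheta$ act by multiplication. Then $\phi_1^2+\phi_2^2=1$, and their supports lie in $\{\varrho\le R\}$ and $\{\varrho\ge2\}$, respectively.

The commutator $[\phi_s,A_{V_\star}]$ has entries at most $\pi/(2R)$ in absolute value. It is supported on $\mathcal G[S\cap V_\star]$, which is the union of a matching and a forest of degree at most $Cd$. Both $\phi_1$ and $1-\phi_2$ vanish outside $S$. Lemma 2.1 and (2.3) therefore give $\|[\phi_s,H^{(\tau)}]\|\le C\eta$. For a unit vector $y$, it follows that
$$\langle y,H^{(\tau)}y\rangle=\sum_{s=1}^2\langle\phi_sy,H^{(\tau)}\phi_sy\rangle+O(\eta),$$
$$\|H^{(\tau)}y\|=\Big(\sum_{s=1}^2\|H^{(\tau)}\phi_sy\|^2\Big)^{1/2}+O(\eta).$$
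Apply (2.4) to $\phi_1y$ and $\phi_2y$. Letting $\eta\to0$, and then $\lambda\downarrow\Lambda$ or $\sigma\uparrow\Sigma$, proves both bounds. ∎

### 2.4. Proof of Theorems 1.5 and 1.9: sharpness

Assume (B). Fix an admissible pattern with operator $\mathcal J$, and a unit vector $f$ supported on depths at most $R$. Here $R$ is any fixed integer, with $R\ge k$ if $k<\infty$. We show that for every small $\eta>0$, with high probability, there is a unit vector $\hat f$ supported on $V_\star$ such that
$$|\langle\hat f,H\hat f\rangle-\langle f,\mathcal Jf\rangle|\le C\sqrt\eta,\qquad \|H\hat f\|\le\|\mathcal Jf\|+C\sqrt\eta.\tag{2.8}$$
It will be supported on columns if $f$ is. This suffices, because finitely supported vectors are dense and changing signs at odd depths conjugates $\mathcal J$ to $-\mathcal J$.

*Step 1: Making the constraints strict.* Multiply all weights by $1-\eta$. Attach to each node $x$ a copy of $\mathcal T_b$ with root weight $\eta\kappa_{a(x)b}$ whenever this is positive. This replaces $\delta_x$ by $(1-\eta)\delta_x+\eta\kappa_{a(x)}$ and changes $\mathcal Jf$ by at most $C\sqrt\eta$.

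We may thus assume that $l_{a(x)}<|\delta_x|<u_{a(x)}$, that $\delta_x$ has the same support as $\kappa_{a(x)}$, and that (1.2) holds with $(1-\eta)\beta$. Choose $\epsilon\in(0,\eta)$ such that $(1\pm2\epsilon)|\delta_x|\in(l_{a(x)},u_{a(x)})$ at all depths up to $R+1$. If $k<\infty$, require also that $(1+\epsilon)^k(1-\eta)\le1-3\eta/4$.

*Step 2: Finding the pattern.* We run successive trials. Call a vertex *fresh* if no trial has met it yet. A trial starts from a fresh vertex of the root class, labels it by the root, and explores breadth first through depth $R+1$.

To explore a vertex with label $x$, reveal all its unrevealed edges. The step *succeeds* if all newly revealed neighbors are fresh and, for each $b$, their number in $V_b$ lies in $(1\pm\epsilon/2)\delta_x(b)d$. We then label these neighbors by the children of $x$, respecting classes, so that each child $y$ is used $(1\pm\epsilon)\alpha_yd$ times. The trial ends at its first failed step.

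With high probability the maximum degree is $O(d+\log N)=N^{o(1)}$. On that event, the first $\lceil N^{1-\eta/4}\rceil$ trials meet at most $N^{1-\eta/5}$ vertices.

Consider a trial that starts with at most $N^{1-\eta/5}$ vertices met, and condition on the past at each step. The numbers of fresh neighbors in the different classes are independent Bernoulli sums with means $(\kappa_{a(x)b}+o(1))d$. Independently, a new edge to a non-fresh vertex appears with probability at most $N^{-\eta/6}$. By Lemma B.4, a step with label $x$ succeeds with probability at least
$$\exp\big(-d(\mathcal I_{a(x)}(\delta_x)+o(1))\big).$$
If $x$ is typical, Lemma B.1 improves this to $1-e^{-c_\epsilon d}-N^{-\eta/6}$. A label $x$ of depth $h$ is used at most $(1+\epsilon)^h\pi_xd^h$ times. For $k<\infty$, multiplying these bounds gives three factors.

- Typical labels contribute $1-o(1)$, since there are $O(d^{R+1})$ steps.
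- Labels of depth at most $k-2$ contribute $e^{-O(d^{k-1})}=N^{-o(1)}$.
- Atypical labels of depth $k-1$ exist only if $\beta>0$. They contribute at least $\exp(-(1-3\eta/4+o(1))\beta d^k)$.

For $k=\infty$, the whole product is $e^{-O(d^{R+2})}=N^{-o(1)}$. In every case the trial succeeds with conditional probability at least $N^{-1+\eta/2}$. Hence, with high probability, one of the first $\lceil N^{1-\eta/4}\rceil$ trials succeeds.

*Step 3: The test vector.* Let $T$ be the tree found by a successful trial, with labels $x(v)$. Every vertex of depth at most $R+1$ has the same neighbors in $\mathcal G$ as in $T$, and its degree lies between its cutoffs. Hence all vertices of depth at most $R$ are active.

For a non-root vertex $v$, let $n(v)$ be the number of children of its parent with label $x(v)$. Let $\omega(v)$ be the product of $n(w)^{-1/2}$ over the non-root vertices $w$ on the path from the root to $v$. Then $\sum_{v:x(v)=x}\omega(v)^2=1$. So $\hat f(v)=\omega(v)f(x(v))$ defines an isometry on vectors supported on depths at most $R+1$.

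Let $\tilde A$ be the symmetric matrix with entry $(\alpha_{x(v)}/n(v))^{1/2}$ between $v$ and its parent. Direct substitution gives $\tilde A\hat f=\widehat{\mathcal Jf}$. By Lemma 2.1, $\tilde A$ differs from the normalized adjacency matrix of $T$ by at most $C\epsilon$. Finally, $\|(\mathbb EA)\hat f\|\le p_\star\sqrt{N|T|}\to0$. This proves (2.8). ∎

### 2.5. Proofs of Corollaries 1.6 and 1.10

On plateau $j$, a pattern is admissible exactly when its nodes of depth at least $j$ are typical. Let $B_h$ be the block of $\mathcal J_{\mathcal T}$ from depth $h$ to depth $h+1$, and let $f_h$ be the part of $f$ at depth $h$. Then $B_h^*B_h=\operatorname{diag}(|\delta_x|)$.

*The norm.* With the stated $\alpha$, we have $\|B_h\|^2\le\alpha_h$. Thus
$$|\langle f,\mathcal J_{\mathcal T}f\rangle|\le2\sum_h\sqrt{\alpha_h}\,\|f_h\|\|f_{h+1}\|\le\|\mathcal J(\alpha)\|\,\|f\|^2.$$
The path with weights $\alpha$ is itself admissible, which gives equality.

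*The least singular value.* If $l_{\rm c}=0$ and $j\ge1$, a single column node is admissible, and both sides vanish. Otherwise the path with weights $\alpha$ is admissible, and only the lower bound on $\Sigma$ remains.

Deleting a row root cannot increase $\sigma_{\rm c}$ and leaves admissible patterns. So we may assume that the root is a column. For a finitely supported $f$ on the columns, put $t_h=\|f_{2h}\|$. Then
$$\|\mathcal J_{\mathcal T}f\|^2\ge\sum_hz_h^2,\qquad z_h=\big[\sqrt{\alpha_{2h}}\,t_h-\sqrt{\alpha_{2h+1}}\,t_{h+1}\big]_+.$$
Define a finitely supported $t'$ by solving $\sqrt{\alpha_{2h}}\,t'_h-\sqrt{\alpha_{2h+1}}\,t'_{h+1}=z_h$ backwards. By induction, $t'\ge t$. Testing $\mathcal J(\alpha)$ on the vector with entries $(-1)^ht'_h$ at the sites $2h$ gives $\|z\|\ge\sigma_{\rm c}(\mathcal J(\alpha))\|f\|$, as required.

For $j\in\{0,\infty\}$, the even-to-odd block of $\mathcal J(\alpha)$ is $\sqrt{\alpha_0}\,\mathrm{Id}+\sqrt{\alpha_1}\,\mathsf S$, where $\mathsf S$ is the backward shift. This shift has norm one, and every point of $(-1,1)$ is an eigenvalue. The explicit values follow.

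*The Hermitian threshold.* Let $1\le j<\infty$. The constant tail gives $\Lambda\ge2$. Let $F$ solve $\mathcal JF=2F$ with $F_0=1$. The leading principal minors of $2-\mathcal J$ are positive multiples of the $F_h$. Since the norms of the finite sections increase strictly, $\Lambda\le2$ if and only if every $F_h$ is positive.

Write $u^{-1/2}=\cos\theta$ with $0<\theta<\pi/2$. For $h\le j$ we have $F_h=\sin((h+1)\theta)/\sin\theta$. For $h\ge j$, the sequence is affine with slope $\sqrt u\cos((j+1)\theta)$. It stays positive exactly when $(j+1)\theta\le\pi/2$.

Finally, let $u=j=2$, $m=(\sqrt2-1)^{1/2}$ and $\lambda=m+1/m$. The vector $(1,\lambda/\sqrt2,\lambda m,\lambda m^2,\dots)$ is a positive $\ell^2$ eigenvector with eigenvalue $\lambda$. By the Schur test, $\Lambda=\lambda=\sqrt{2+2\sqrt2}$. ∎

## 3. A Barrier Proof of the Loewner Inequalities

We build a positive definite matrix one row at a time, keeping every diagonal entry of its inverse below $1+O(\psi)$. Each rank-one update is paired with a diagonal correction. The change in a diagonal entry of the inverse is then bounded by a centered quadratic form.

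Throughout, $\Gamma=N^{3/5}$. Taking $K$ large in Proposition 1.11 makes $\psi$ small and $N$ large.

### 3.1. Step 1: A single update

**Lemma 3.1.** Let $0<\epsilon\le1/8$, $M\succ0$, $G=M^{-1}$ and $Q=Q(x)$. Suppose $\|G^{1/2}QG^{1/2}\|\le\epsilon^2$.

(i) The matrix
$$M'=\begin{pmatrix}M+(1+2\epsilon)Q&-x\\-x^*&1+(1+\epsilon)x^*Gx\end{pmatrix}$$
is positive definite. The last diagonal entry of its inverse is at most $1$. The upper left block of its inverse is $\preceq G+G(xx^*-Q)G$.

(ii) Suppose $r>0$ and $r+x^*Gx\le1+2\epsilon$. Then $M'=M+xx^*/r-(1-4\epsilon)Q$ is positive definite, and
$$M'^{-1}\preceq G-(1-3\epsilon)G(xx^*-Q)G.$$

*Proof.* Put $z=G^{1/2}x$ and $E=G^{1/2}QG^{1/2}$.

(i) Let $\alpha=1+2\epsilon$ and $P=(\mathrm{Id}+\alpha E)^{-1}=\mathrm{Id}-F$. The Schur complement of the upper left block is
$$s=1+(1+\epsilon)\|z\|^2-z^*Pz\ge1+\epsilon\|z\|^2.$$
This proves the first two claims. The upper left block of the inverse is $G^{1/2}(P+Pzz^*P/s)G^{1/2}$. By Cauchy–Schwarz, for every $f$,
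$$(f^*Pz)^2\le\big(|f^*z|+\|z\|\|Ff\|\big)^2\le(1+\epsilon\|z\|^2)\big((f^*z)^2+\|Ff\|^2/\epsilon\big).$$
Hence $P+Pzz^*P/s\preceq\mathrm{Id}+zz^*-(F-F^2/\epsilon)$. Since $0\preceq E\preceq\epsilon^2\,\mathrm{Id}$, functional calculus gives
$$F-F^2/\epsilon\succeq\frac{\alpha(1-\alpha\epsilon)}{1+\alpha\epsilon^2}E\succeq E.$$

(ii) Let $\alpha=1-4\epsilon$, $\Pi=zz^*/(r+\|z\|^2)$ and $P=(\mathrm{Id}+zz^*/r)^{-1}=\mathrm{Id}-\Pi$. Then $G^{1/2}M'G^{1/2}=P^{-1}-\alpha E\succ0$. Since $\|P^{1/2}EP^{1/2}\|\le\epsilon^2$,
$$(P^{-1}-\alpha E)^{-1}\preceq P+\frac{\alpha}{1-\epsilon^2}PEP.$$
Moreover,
$$PEP\preceq(1+\epsilon)E+(1+1/\epsilon)\Pi E\Pi\preceq(1+\epsilon)(E+\epsilon\Pi).$$
Using $\alpha/(1-\epsilon)\le1-3\epsilon$, we obtain
$$(P^{-1}-\alpha E)^{-1}\preceq\mathrm{Id}-(1-\epsilon)\Pi+(1-3\epsilon)E.$$
It remains to note that $(1-\epsilon)\Pi\succeq\frac{1-\epsilon}{1+2\epsilon}zz^*\succeq(1-3\epsilon)zz^*$. ∎

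### 3.2. Step 2: Regular vectors

**Lemma 3.2.** There is $K_1=K_1(C_1,\nu)\ge1$ with the following property. Let $G\succ0$ be deterministic, of size at most $N$, with $\|G\|\le\Gamma$ and $G_{jj}\le2$ for all $j$. Let $x$ have independent entries as in Proposition 1.11, and put $\xi_j=(G(xx^*-Q(x))G)_{jj}$. With probability at least $1-N^{-\nu-2}$,
$$\|G^{1/2}Q(x)G^{1/2}\|\le(K_1\psi)^2,\quad \Big|\sum_{m\ne n}G_{mn}x_mx_n\Big|\le K_1\psi,\quad \max_j|\xi_j|\le K_1\psi.\tag{3.1}$$

We call $x$ *regular* if (3.1) holds.

*Proof.* The first matrix is a sum of independent positive semidefinite matrices of norms $x_m^2G_{mm}\le2C_1^2\psi^2$. Its mean has norm at most $C_1^2N^{-2/5}$, whereas $\psi^2\ge N^{-1/3}$. By Lemma B.2, for large $K_1$ the first bound fails with probability at most $N^{1-K_1^2/(30C_1^2)}\le N^{-\nu-4}$.

The other quantities are off-diagonal quadratic forms with coefficients $G_{mn}$ or $G_{jm}G_{jn}$. We have $|G_{mn}|\le2$ and $(G^2)_{jj}\le2\Gamma$. Hence the coefficients are at most $4$ in absolute value, and their squares sum to at most $8\Gamma$ in each row.

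Apply Lemma B.3 to $x/C_1$, padded with zeros, with $q=1/\psi$, $\gamma=\sqrt8N^{-1/5}$ and $\varphi=4\psi$. Then $\varphi/\gamma\ge N^{1/30}$. For the least even $r\ge(\nu+4)\log N$, each form therefore has $L^r$ norm at most $C(C_1,\nu)\psi$. By Markov's inequality, each bound fails with probability at most $N^{-\nu-4}$. A union bound completes the proof. ∎

### 3.3. Step 3: The process

Set $\epsilon=20(\nu+2)K_1\psi\le1/8$.

For part (i) of Proposition 1.11, start with the empty matrix $M$ and use $x=(Z_{tw})_{w<t}$ in round $t$. Put $\gamma_0=1$, and let $\mathcal E_t$ be the sure event. For part (ii), start with $M=\mathrm{Id}$, use $x=x_t$ and $r=r_t$, and put $\gamma_0=-(1-3\epsilon)$.

Each index $j$ carries a variable $Y_j$, initially zero. Round $t$ consists of three operations.

1. If $\|M^{-1}\|>\Gamma$, add $\Gamma^{-1}\mathrm{Id}$ to $M$.
2. Add $3C_1^2\psi N^{-1}\mathrm{Id}$ to $M$. Let $G$ be the inverse of the result, and put $\chi_j=C_1^2(G^2)_{jj}/N$.
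3. Reveal $x$. If $x$ is regular and $\mathcal E_t$ occurs, replace $M$ by the matrix $M'$ in the corresponding part of Lemma 3.1.

For each index $j$ present before the round, add $\zeta_j-3\psi\chi_j$ to $Y_j$, where
$$\zeta_j=\gamma_0\,\xi_j\,\mathbf 1_{\mathcal E_t\cap\{x\text{ regular}\}}.$$
The process *fails*, and stops, if $x$ is irregular or some $Y_j$ exceeds $\epsilon$.

Let $\Omega_j\ge0$ be the total decrease of $(M^{-1})_{jj}$ caused so far by operation 1. We claim that until failure, $M\succ0$ and
$$(M^{-1})_{jj}\le1+Y_j-\Omega_j\tag{3.2}$$
at the end of each round.

Assume this at the start of a round. Then $G_{jj}\le1+\epsilon$ and $\|G\|\le\Gamma$, so Lemma 3.2 applies conditionally on the past. For regular $x$,
$$x^*Gx\le(1+\epsilon)\|x\|^2+\epsilon.\tag{3.3}$$
In part (ii), this gives $r+x^*Gx\le1+2\epsilon$ on $\mathcal E_t$. So Lemma 3.1 applies.

Since $(G^{-1}-s\,\mathrm{Id})^{-1}\succeq G+sG^2$ whenever $G^{-1}\succ s\,\mathrm{Id}$, operation 2 decreases $(M^{-1})_{jj}$ by at least $3\psi\chi_j$. By Lemma 3.1, operation 3 increases it by at most $\zeta_j$. A new index enters with diagonal entry at most $1$. This proves (3.2).

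### 3.4. Step 4: The probability of failure

Condition on the past. We have $\chi_j\le2C_1^2N^{-2/5}$, $\mathbb E\xi_j=0$ and $\mathbb E\xi_j^2\le2\chi_j^2$. The indicator in $\zeta_j$ vanishes with probability at most $2\psi^2$. By Cauchy–Schwarz and (3.1),
$$|\mathbb E\zeta_j|\le2\psi\chi_j,\qquad \mathbb E\zeta_j^2\le2\chi_j^2,\qquad |\zeta_j|\le K_1\psi.$$
Take $\theta=\log N/(20K_1\psi)$. Taylor's formula gives
$$\mathbb Ee^{\theta\zeta_j}\le1+2\theta\psi\chi_j+\theta^2N^{1/20}\chi_j^2\le e^{3\theta\psi\chi_j}.$$
The last step uses $\theta N^{1/20}\chi_j\le\psi$, which holds because $N^{-7/20}\log N\ll N^{-1/3}\le\psi^2$.

Thus $e^{\theta Y_j}$, frozen after failure, is a nonnegative supermartingale. By the maximal inequality, $Y_j$ ever exceeds $\epsilon$ with probability at most $e^{-\theta\epsilon}=N^{-\nu-2}$. Together with Lemma 3.2, this bounds the probability of failure by $2N^{-\nu-1}\le N^{-\nu}$.

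### 3.5. Step 5: Conclusion

Suppose the process does not fail. By (3.2), $\sum_j\Omega_j\le2N$. Each shift in operation 1 lowers $\operatorname{Tr}M^{-1}$ by at least $\Gamma/2$, so there are at most $4N/\Gamma$ such shifts. Operations 1 and 2 therefore add at most
$$4N/\Gamma^2+3C_1^2\psi\le(4+3C_1^2)\psi$$
to each diagonal entry in total.

In part (i), the final matrix $M\succ0$ is a diagonal matrix minus $Z$. By (3.3), its $v$-th diagonal entry is at most $(1+K\psi)(1+\sum_wZ_{vw}^2)$. In part (ii),
$$0\prec M\preceq(1+K\psi)\mathrm{Id}+\sum_i\mathbf 1_{\mathcal E_i}\big(x_ix_i^*/r_i-(1-4\epsilon)Q(x_i)\big).$$
This proves Proposition 1.11. ∎

## 4. Future Directions

*General profiles.* Our bounds are optimal in terms of the extremal expected degrees, but we identify the limit only for block profiles. For a general profile, vertex sets of vanishing density may supply the first generations of a pattern. A formula for the limit would have to include the entropy of these sets.

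*Rates and cascades.* Theorems 1.5 and 1.9 give no rate of convergence. We also do not determine the limits under positive lower cutoffs for rows or for the Hermitian model, where deletions can cascade.

## Appendix A. Clusters of Atypical Vertices

We prove Lemma 2.4. Constants may now depend on $\eta$. There are at most $4^t$ plane trees with $t$ vertices, and $\sum_wp_{vw}\le C_0d$. Summing over trees $T$ with $t$ vertices in $V$ therefore gives
$$\sum_T\prod_{e\in T}p_e\le N(4C_0d)^t.\tag{A.1}$$

*Step 1: The size of $S$.* Conditioning on the presence of a path starting at $v$ fixes at most one edge at $v$. By Lemma B.1, $v$ is still bad with probability at most $e^{-cd}$. Hence $\mathbb E|S|\le N(R+2)(C_0d)^{R+1}e^{-cd}$, and Markov's inequality applies.

*Step 2: Linearizing the rate.* Put $c_v=\min\{\mathcal I_{a(v)}(\Delta_v),M\}$. We choose the constant $M$ so large that the truncation does not affect active vertices. Every bad vertex has $c_v\ge c_0$ for some constant $c_0>0$. For a vector $\theta$, let
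$$\ell_v(\theta)=\sum_b\big[\theta_b\mathbf D_v(b)-\kappa_{a(v)b}(e^{\theta_b}-1)\big].$$
Under (B), every $\theta$ is *allowed*. Otherwise we allow $\theta\ge0$ if $\Delta_v$ is defined by a maximum, and $\theta\le0$ if it is defined by a minimum. The supremum of $\ell_v$ over allowed vectors is $\mathcal I_{a(v)}(\Delta_v)$. Each fixed allowed $\theta$ satisfies
$$\sum_b\mu_v(b)(e^{\theta_b}-1)\le\sum_b\kappa_{a(v)b}(e^{\theta_b}-1)+o(1).\tag{A.2}$$

There is a finite set $\Theta$, independent of $N$, such that every bad $v$ has an allowed $\theta\in\Theta$ with $\ell_v(\theta)\ge(1-\eta/4)c_v$. For $\mathbf D_v$ in a bounded set, this follows from continuity and compactness. For large $|\mathbf D_v|$, take $\theta=(1,\dots,1)$. This second case does not arise for bad columns under (L).

*Step 3: The total rate of a cluster.* Put $R'=2R+3$. Call a set *linked* if it becomes connected when its vertices at distance at most $R'$ in $\mathcal G$ are joined. The bad vertices of a component of $\mathcal G[S]$ form a linked set. A linked set of size $q$ lies in a subtree of $\mathcal G$ with at most $R'q$ vertices.

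Fix $q\le\lceil\log N\rceil$, a tree $T$ with $t\le R'q$ vertices, a subset $W\subset T$ of size $q$, and allowed vectors $\theta_v\in\Theta$ for $v\in W$. We claim that
$$\mathbb E\Big[\mathbf 1_{\{T\subset\mathcal G\}}\exp\Big(d\sum_{v\in W}\ell_v(\theta_v)\Big)\Big]\le e^{o(d)q}\prod_{e\in T}p_e.$$
The expectation factors over edges. An edge of $T$ contributes at most $Cp_e$. Any other edge from $v\in W$ to $w\notin W$ contributes at most $\exp(p_{vw}(e^{\theta_v(a(w))}-1))$. The remaining edges inside $W$, and the terms needed to complete the sums over $w$, cost a factor $\exp(Cp_\star(q^2+t))=e^{o(q)}$. Now (A.2) proves the claim.

By (A.1), summing over $t$, $T$, $W$ and $(\theta_v)$ costs a factor $Ne^{O(q\log d)}$. So the probability that some linked set of $q$ bad vertices has $d\sum c_v\ge y$ is at most
$$N\exp\big(o(d)q-(1-\eta/4)y\big).$$
Every such set has $d\sum c_v\ge c_0dq$. To bound the event $d\sum c_v\ge(1+\eta)\log N$, we may thus take $y=\max\{(1+\eta)\log N,\ c_0dq\}$. Then
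$$(1-\eta/4)y=(1-\eta/2)y+\eta y/4\ge\log N+\eta c_0dq/4.$$
The probability is at most $e^{-\eta c_0dq/8}$, and its sum over $q\ge1$ tends to zero.

Since $c_0d\to\infty$, this also excludes linked sets of $\lceil\log N\rceil$ bad vertices. It excludes larger ones too, because they contain a linked subset of that size. Hence, with high probability, every linked set of bad vertices has $d\sum c_v\le(1+\eta)\log N$. This proves (2.2) and the bound on the number of bad vertices.

*Step 4: Cycles.* Suppose a component with $q\le C\log N/d$ bad vertices has more than one cycle. Paths of length at most $R'$ between bad vertices stay in $S$. So the bad vertices lie in a subtree $T_0$ of the component with at most $R'q$ vertices.

Extend $T_0$ breadth first to a spanning tree of the component. Add to $T_0$ two non-tree edges, together with the tree paths from their endpoints to $T_0$. These paths have length at most $R+1$. The result is a connected graph with $t\le C\log N/d$ vertices and $t+1$ edges. By (A.1), the expected number of such subgraphs is at most
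$$\sum_{t\le C\log N/d}N(4C_0d)^t\,t^4p_\star^2=N^{-1+o(1)}.\qquad∎$$

## Appendix B. Technical Lemmas

**Lemma B.1 (Bernstein and Chernoff inequalities).** Let $Y$ be a sum of independent $[0,1]$-valued variables, with mean $\mu$. For $t>0$,
$$\mathbb P(Y\ge\mu+t)\le e^{-t^2/(2\mu+2t/3)},\qquad \mathbb P(Y\le\mu-t)\le e^{-t^2/(2\mu)}.$$
Consequently, each of the events $\sqrt Y>\sqrt\mu+\sqrt{2s}$ and $\sqrt Y<\sqrt\mu-\sqrt{2s}$ has probability at most $e^{-s}$.

**Lemma B.2 (Matrix Chernoff inequality, [19, Theorem 1.1]).** Let $Y$ be a sum of independent positive semidefinite matrices of size at most $N$, each of norm at most $B$. If $\|\mathbb EY\|\le\mu\le t$, then $\mathbb P(\|Y\|\ge t)\le N(e\mu/t)^{t/B}$.

**Lemma B.3 (Sparse quadratic forms, [12, Proposition 3.5]).** Let $r$ be even and $1\le q\le\sqrt N$. Let $x_1,\dots,x_N$ be independent and centered, with $\mathbb E|x_m|^p\le N^{-1}q^{2-p}$ for $2\le p\le r$. Let $(a_{mn})$ be deterministic and symmetric, with $\max_mN^{-1}\sum_na_{mn}^2\le\gamma^2$ and $\max|a_{mn}|/q^2\le\varphi$. Then
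$$\Big\|\sum_{m\ne n}a_{mn}x_mx_n\Big\|_{L^r}\le\Big(\frac{4r}{1+[\log(\varphi/\gamma)]_+}\vee4\Big)^2(\gamma\vee\varphi).$$

**Lemma B.4 (Poisson lower bound).** Let $d\to\infty$. Let $Y$ be a sum of independent Bernoulli variables whose parameters tend to zero uniformly, with $\mathbb EY=(\kappa+o(1))d$ and $\kappa>0$. For fixed $\delta,\epsilon>0$,
$$\mathbb P(|Y/d-\delta|<\epsilon)\ge\exp\big(-d(\delta\log(\delta/\kappa)-\delta+\kappa+o(1))\big).$$

*Proof.* For every real $\theta$, we have $d^{-1}\log\mathbb Ee^{\theta Y}\to\kappa(e^\theta-1)$. The claim is the lower bound in the Gärtner–Ellis theorem [7, Theorem 2.3.6]. Since it holds along every such sequence, the error is uniform whenever the hypotheses are. ∎
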